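\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OO}{\mathcal{O}_K}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{Larger prime-free discs, and prime-free balls in every number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an imaginary quadratic field $K$ with class number $h_K$ and unit group $U$, let $G_K(X)$ be the largest $r$ such that some disc $\{t: N(t-t_0)<r\}$ with $N(t_0)\le X$ contains no prime of $\OO$. We prove that
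\[
G_K(X)\ge\Big(\frac{h_K}{4|U|}+o(1)\Big)\frac{\log X\,(\log_2X)^2\log_4X}{(\log_3X)^2}.
\]
The corresponding statement holds in every number field, for $X^{1-o(1)}$ centres. For $K=\Q$ it gives the constant $1/4$ in OpenAI's bound for large prime gaps. In $\Q$ and in imaginary quadratic fields we also find discs of this order containing arbitrarily many primes, all of them isolated.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be a number field, and write $N$ for the absolute norm. An element of $\OO$ is \emph{prime} if it generates a nonzero prime ideal. Put $B(t_0,r)=\{t\in\OO:N(t-t_0)<r\}$. For imaginary quadratic $K$, Khale \cite{Kh} studied
\[
G_K(X)=\max\{r: B(t_0,r)\text{ contains no prime, for some }t_0\in\OO\text{ with }N(t_0)\le X\}.
\]
This is the planar counterpart of the largest gap $G(X)$ between consecutive rational primes up to $X$. Write $\log_j$ for the $j$th iterate of the logarithm. Rankin's bound \cite{Ra} for $G(X)$ was improved by an unbounded factor in \cite{FGKT,MayL}, and then Ford, Green, Konyagin, Maynard and Tao \cite{FGKMT} obtained
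\begin{equation}\label{fgkmt}
G(X)\gg\frac{\log X\log_2X\log_4X}{\log_3X}.
\end{equation}
Khale \cite[Theorem 1.1]{Kh} proved that $G_K(X)$ also satisfies \eqref{fgkmt}, and we know of no better result for $G_K(X)$. Over $\Q$ there were two further advances in 2026. The tilted sieve (see \cite{Fr}) gave $G(X)\gg\log X\log_2X/\log_4X$, and OpenAI \cite{OAI} proved, with an unspecified constant, that
\begin{equation}\label{oai}
G(X)\gg\LL(X):=\frac{\log X\,(\log_2X)^2\log_4X}{(\log_3X)^2}.
\end{equation}
The method of \cite{OAI} has since been adapted to other problems about rational integers \cite{Rad,Sh}.

Our first result improves Khale's bound by a factor of order $\log_2X/\log_3X$.

\begin{theorem}\label{thm:disc}
Let $K$ be an imaginary quadratic field with class number $h_K$ and unit group $U$. Then
\[
G_K(X)\ge\Big(\frac{h_K}{4|U|}+o(1)\Big)\LL(X).
\]
\end{theorem}

When $K$ has infinitely many units the sets $B(t_0,r)$ are infinite, so in general we use ordinary balls. Fix any norm on the real vector space $K\otimes\R$, and scale Lebesgue measure so that $\OO$ has covolume $1$. Let $\Omega(V)$ be the set of elements of $\OO$ in the open ball of volume $V$ about the origin, and let $\kappa$ be the residue of $\zeta_K$ at $1$.

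\begin{theorem}\label{thm:main}
Let $K$ be any number field, and fix $0<c<\kappa/4$. Then there are $X^{1-o(1)}$ elements $t\in\Omega(X)$ such that $t+\Omega(c\LL(X))$ contains no prime.
\end{theorem}

In particular $G(X)\ge(\frac14+o(1))\LL(X)$. To deduce Theorem \ref{thm:disc}, use the absolute value on $\mathbb{C}$. Then $B(0,r)=\Omega(A_Kr)$ with $A_K=2\pi/\sqrt{|\mathrm{disc}\,K|}$, and $\kappa=A_Kh_K/|U|$ by the class number formula. Now apply Theorem \ref{thm:main} with $A_KX$ in place of $X$.

Our last result shows that a hole of the same order can be centred at a prime, and that such holes can lie side by side.

\begin{theorem}\label{thm:chain}
Let $K$ be $\Q$ or an imaginary quadratic field, and let $m\ge1$. There are constants $c'=c'(K)>0$ and $c''=c''(K,m)>0$ such that, for all large $X$, some $t_0\in\OO$ with $N(t_0)\le X$ has the following property. The disc $B(t_0,c'\LL(X))$ contains at least $m$ primes, and each prime $\varpi$ in it is the only prime in $B(\varpi,c''\LL(X))$.
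\end{theorem}

For $K=\Q$ this gives $m$ consecutive prime gaps, each $\gg_m\LL(X)$. Such chains were first found by Maier \cite{Mai}. Ford, Maynard and Tao \cite{FMT} obtained chains of gaps of the size in \eqref{fgkmt}, with a better dependence on $m$ than our argument gives.

We do not improve the order of magnitude of \eqref{oai} for a single gap in $\Q$. All of these bounds remain far below the size $(\log X)^{2+o(1)}$ suggested by Cram\'er's model.

The plan of the proof comes from \cite{OAI}. Rankin's construction fixes the centre modulo the small primes and leaves $O(\log X)$ points uncovered. The centre is then moved within its residue class until each of these points acquires a prime factor. We also take from \cite{OAI} the shape of the weight that detects such a move, and the use of an exponential moment to truncate it. The weight is the square of a truncated product of divisor sums, each of which vanishes when its point has no auxiliary prime factor.

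What is new is the way we build and estimate this weight. We start from a product with values in $[0,1]$, truncate its orthogonal decomposition, and bound the loss by a finite-difference inequality (Lemma \ref{lem:moment}). This allows auxiliary primes as small as $(\log X)^{1+o(1)}$ and truncation at level $X^{1/2-\eps}$, which is the source of the constant $1/4$. The construction also yields the pointwise bound needed to count centres, and it can be combined with a Maynard weight.

\subsection{Organization}
Sections \ref{sec:notation} and \ref{sec:prelim} contain notation and standard estimates. Section \ref{sec:page} gives a lower bound for weighted sums over primes, needed only for Theorem \ref{thm:chain}. In Section \ref{sec:rankin} we reduce Theorem \ref{thm:main} to a statement about translates, Theorem \ref{thm:translate}. The weight is constructed in Section \ref{sec:weights} and is used to prove Theorem \ref{thm:translate} in Section \ref{sec:apply}. Section \ref{sec:chain} proves Theorem \ref{thm:chain}.

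\section{Notational conventions}\label{sec:notation}

We write $n=[K:\Q]$. Fraktur letters denote nonzero ideals of $\OO$, and $\p$ is always prime. Euler's constant is $\gamma$. Implied constants may depend on $K$, on the norm chosen on $K\otimes\R$, and on parameters declared to be fixed. The notation $o(1)$ refers to $X\to\infty$, and $X$ is always assumed large. For a fixed $c>0$ we put
\begin{gather*}
x=\log X,\qquad \ell=\log x,\qquad y=c\LL(X)=\frac{c\,x\ell^2\log_3x}{(\log_2x)^2},\\
v=\frac{x}{\log_2x},\qquad w=x\ell^3,\qquad Z=\exp(x/\ell^3).
\end{gather*}
Thus $v<y<x\ell^2$, and $\log v\sim\log w\sim\ell$.

If a function $F$ on $\OO$ is periodic modulo some ideal, then $\E F$ is its mean value and $\|F\|^2=\E|F|^2$. If numbers $\beta_\p$ are given and $A$ is a finite set of prime ideals, we write $\beta(A)=\prod_{\p\in A}\beta_\p$, and likewise with $\lambda$ in place of $\beta$.

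\section{Preliminaries}\label{sec:prelim}

We use Landau's prime ideal theorem \cite[Chapter 7]{Na} and Mertens' theorem for number fields \cite{Ro}.

\begin{theorem}\label{thm:landau}
The number of $\p$ with $N\p\le T$ is $\mathrm{Li}(T)+O(T/\log^{10}T)$, and asymptotically a proportion $1/h_K$ of them are principal. Moreover,
\[
\prod_{N\p\le T}(1-1/N\p)^{-1}\sim\kappa e^\gamma\log T.
\]
\end{theorem}

By partial summation, $\sum_{N\p\le T}\log N\p\sim T$ and
\[
\sum_{N\p\le T}\frac{\log N\p}{N\p}=\log T+O(1),\qquad
\sum_{N\p\le T}\frac1{N\p}=\log_2T+C_K+O\Big(\frac1{\log^2T}\Big).
\]
The pole of $\zeta_K$ gives
\begin{equation}\label{logder}
\sum_\p\frac{\log N\p}{N\p^{1+\sigma}}\le\frac1\sigma+O(1)\qquad(0<\sigma\le1).
\end{equation}

\begin{lemma}\label{lem:euler}
Suppose that $\operatorname{Re}\sigma>0$, that $|\sigma|\ell=o(1)$, and that real numbers $q_\p$ satisfy
$\sum_{N\p>w}|q_\p-N\p^{-1}|\,N\p^{-\operatorname{Re}\sigma}=o(1)$. Then
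\[
\exp\Big(-\sum_{N\p>w}q_\p N\p^{-\sigma}\Big)=(1+o(1))e^\gamma\sigma\ell.
\]
\end{lemma}

\begin{proof}
Up to a factor $1+o(1)$, the left side is $\zeta_K(1+\sigma)^{-1}\prod_{N\p\le w}(1-N\p^{-1-\sigma})^{-1}$. Replacing $\sigma$ by $0$ in the finite product changes its logarithm by $O(|\sigma|\log w)$. Now use Theorem \ref{thm:landau} and $\zeta_K(1+\sigma)\sim\kappa/\sigma$.
\end{proof}

\begin{lemma}\label{lem:lattice}
Let $V\ge1$.
\begin{enumerate}[label=(\roman*)]
\item Each class modulo $\mf q$ contains $V/N\mf q+O(1+(V/N\mf q)^{1-1/n})$ elements of $\Omega(V)$. Hence, if $F$ is periodic modulo $\mf q$ and $N\mf q\le V$, then
\begin{equation}\label{periodic}
\sum_{t\in\Omega(V)}F(t)=V\,\E F+O\big(V^{1-1/n}N\mf q^{1/n}\,\E|F|\big).
\end{equation}
\item There is a constant $C_0$ such that $N(t)\le C_0V$ on $\Omega(V)$. For every $\mf q$, the set $\Omega(V)$ contains $O(V/N\mf q)$ nonzero multiples of $\mf q$.
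\item For $1\le T\le V$, there are $O(T\log^n(2V/T))$ elements $t\in\Omega(V)$ with $N(t)\le T$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero element of $\mf q$ has norm at least $N\mf q$, and so has length $\gg N\mf q^{1/n}$. By Minkowski's second theorem, the lattice $\mf q$ has a fundamental parallelepiped of diameter $O(N\mf q^{1/n})$. Its volume is $N\mf q$, and (i) follows by comparing volumes.

The conjugates of any $t\in\Omega(V)$ are $O(V^{1/n})$. This gives the first part of (ii), and the second part then follows from (i).

If $t\in\Omega(V)$ generates $\mf a$, with $N\mf a\le V$, then the logarithms of the absolute values of its conjugates are at most $\frac1n\log V+O(1)$ and have sum $\log N\mf a$. By Dirichlet's unit theorem there are $O(\log^n(2V/N\mf a))$ such $t$. There are $O(T')$ ideals of norm at most $T'$, so a dyadic summation proves (iii).
\end{proof}

\section{Page's theorem and weighted sums over primes}\label{sec:page}

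In this section $K$ is $\Q$ or imaginary quadratic, so that its unit group $U$ is finite. Let $\mc X(Q)$ be the set of primitive ray class characters of $K$ whose conductor has norm at most $Q$. It has $O(Q^2)$ elements.

\begin{theorem}\label{thm:zeros}
There are constants $c_1,c_2>0$, depending on $K$, such that the following hold for $Q\ge100$.
\begin{enumerate}[label=(\roman*)]
\item For all $\chi\in\mc X(Q)$ with at most one exception, $L(s,\chi)$ has no zero with $\operatorname{Re}s>1-c_1/\log Q$ and $|\operatorname{Im}s|\le Q$. Any zero in this region is real.
\item For $0\le\sigma\le1$, the functions $L(s,\chi)$ with $\chi\in\mc X(Q)$ have altogether $O(Q^{c_2(1-\sigma)})$ zeros with $\operatorname{Re}s\ge\sigma$ and $|\operatorname{Im}s|\le Q$.
\end{enumerate}
\end{theorem}

Part (i) is the Landau--Page theorem; see \cite[Lemma 2.3]{LMO}, \cite[Theorem A]{HR} and \cite[Lemma 5.1]{Kh}. Part (ii) is the log-free density estimate of Gallagher \cite{Ga} and Weiss \cite{We}; it is also contained in the $\mathrm{GL}_1$ case of \cite{TZ}. We use these facts as Gallagher did in his prime number theorem.

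\begin{lemma}\label{lem:primes}
There is a constant $0<\delta\le1/10$ such that, for each large $X$, some ideal $\mf B$, either $(1)$ or prime, has the following property. Let $\mf M$ be coprime to $\mf B$ and have no prime factor of norm exceeding $X^\delta$. Let $F\ge0$ be a function on $(\OO/\mf M)^\times$ which is a sum of functions periodic modulo divisors of $\mf M$ of norm at most $X^\delta$. Then
\[
\sum_{\substack{\varpi\ \mathrm{prime}\\X/3<N(\varpi)<2X/3}}F(\varpi)\gg\frac{X}{\log X}\,\overline F,
\]
where $\overline F$ is the average of $F$ over $(\OO/\mf M)^\times$. The constants depend only on $K$.
\end{lemma}

\begin{proof}
Put $Q=X^\delta$, where $c_2\delta\le1/2$. If an exceptional character exists and $X$ is large, its conductor is not $(1)$, because only finitely many characters have conductor $(1)$. In that case let $\mf B$ be a prime factor of the conductor. Otherwise let $\mf B=(1)$.

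Fix a nonzero smooth function $\phi$ with values in $[0,1]$, supported in $(1/3,2/3)$, and let $\tilde\phi$ be its Mellin transform. Put $\vartheta(\chi)=\sum_\p\chi(\p)\phi(N\p/X)\log N\p$. The explicit formula and the rapid decay of $\tilde\phi$ give, for $\chi\in\mc X(Q)$,
\[
\vartheta(\chi)=1_{\chi=1}\tilde\phi(1)X-\sum_{|\operatorname{Im}\rho|\le Q}\tilde\phi(\rho)X^\rho+O_\delta(X^{1/2}\log X+XQ^{-4}),
\]
where $\rho$ runs over the nontrivial zeros of $L(s,\chi)$. Let $\sum'$ omit the exceptional character. Theorem \ref{thm:zeros} and partial summation give
\begin{equation}\label{gall}
\begin{split}
\sideset{}{'}\sum_{\chi\in\mc X(Q)}\big|\vartheta(\chi)-1_{\chi=1}\tilde\phi(1)X\big|
&\ll o(X)+X\log X\int_0^{1-c_1/\log Q}X^{(\sigma-1)/2}\,d\sigma\\
&\ll\big(e^{-c_1/(2\delta)}+o(1)\big)X,
\end{split}
\end{equation}
with implied constants independent of $\delta$.

Expand $F=\sum_\psi\widehat F(\psi)\psi$ in the characters of $(\OO/\mf M)^\times$. Only characters with conductor of norm at most $Q$ occur, and $|\widehat F(\psi)|\le\overline F$ because $F\ge0$. The sum $\sum_\varpi\psi(\varpi)\phi(N(\varpi)/X)\log N(\varpi)$ vanishes unless $\psi$ is trivial on $U$. If it is trivial there, the sum equals $(|U|/h_K)\sum_\chi\vartheta(\chi)$, where $\chi$ runs over the $h_K$ ray class characters extending $\psi$. These have the same conductor as $\psi$, so none is exceptional. Different $\psi$ give different $\chi$. Thus \eqref{gall} yields
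\[
\sum_\varpi F(\varpi)\phi(N(\varpi)/X)\log N(\varpi)=\frac{|U|}{h_K}\,\overline FX\big(\tilde\phi(1)+O(e^{-c_1/(2\delta)})+o(1)\big).
\]
The lemma follows on taking $\delta$ small.
\end{proof}

\section{Rankin argument}\label{sec:rankin}

Here $K$ is again arbitrary. Fix $\eps>0$, and put
\[
u=(1+\eps)\frac{\log_2x}{\log_3x},\qquad z=v^{1/u}.
\]
Call a nonzero element or an ideal \emph{smooth} if all its prime ideal factors have norm at most $z$.

\begin{lemma}\label{lem:smooth}
The set $\Omega(y)$ has $o(y/\ell)$ smooth elements.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lattice}(iii), there are $O(v(\log_2x)^n)=o(y/\ell)$ elements of norm at most $v$. For the others we use Rankin's trick with $\eta=\log u/\log z=o(1)$. Let $g_0\ge0$ be the multiplicative function on smooth ideals with $g_0(\p^j)=N\p^{j\eta}-N\p^{(j-1)\eta}$. If $s$ is smooth and $N(s)>v$, then $\sum_{\mf a\mid s}g_0(\mf a)=N(s)^\eta>u^u$. By Lemma \ref{lem:lattice}(ii), the number of such $s\in\Omega(y)$ is
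\[
\ll\frac y{u^u}\sum_{\mf a}\frac{g_0(\mf a)}{N\mf a}\le\frac y{u^u}\exp\Big(O\Big(\sum_{N\p\le z}\frac{N\p^\eta-1}{N\p}\Big)\Big).
\]
Convexity gives $N\p^\eta-1\le u\log N\p/\log z$, so the last sum is $O(u)$. Finally, $u^{-u}e^{O(u)}=\ell^{-1-\eps+o(1)}$.
\end{proof}

Let $\mf Q=\prod_{N\p\le v}\p$, so that $N\mf Q=X^{o(1)}$. Theorem \ref{thm:main} rests on the following statement, which extends and sharpens \cite[Proposition 1.2]{OAI}.

\begin{theorem}\label{thm:translate}
Fix $0<\alpha<e^{-\gamma}/2$. Let $b\in\OO$, and let $S\subset\Omega(y)$ have at most $\alpha x$ elements. Then, uniformly in $b$ and $S$, there are $X^{1-o(1)}$ elements $t\in\Omega(X)$ with $t\equiv b\pmod{\mf Q}$ such that each $t+s$, $s\in S$, is divisible by a prime ideal of norm at most $Z$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:translate}]
Choose $\eps$ so that $(1+\eps)c<\kappa/4$. Let $\mc R$ be the set of $s\in\Omega(y)$ divisible by no $\p$ with $z<N\p\le v$. Each element of $\mc R$ is nonzero, and either is smooth or has a prime factor of norm in $(v,C_0y]$. Since $\log(y/v)\sim2\log_2x$, Lemmas \ref{lem:lattice} and \ref{lem:smooth} give
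\[
|\mc R|\le o(y/\ell)+\sum_{v<N\p\le C_0y}\bigg(\frac y{N\p}+O\Big(\Big(\frac y{N\p}\Big)^{1-1/n}\Big)\bigg)=(2+o(1))\frac{y\log_2x}{\ell}.
\]
Here the error terms have sum $O(y/\ell)$ by Theorem \ref{thm:landau}.

Take $b\equiv0\pmod\p$ for $z<N\p\le v$, and choose $b$ independently and uniformly modulo each $\p$ with $N\p\le z$. Let $S$ be the set of $s\in\Omega(y)$ such that $b+s$ is coprime to $\mf Q$. Its expected size is
\[
|\mc R|\prod_{N\p\le z}\Big(1-\frac1{N\p}\Big)\le(2+o(1))\frac{y\log_2x}\ell\cdot\frac{e^{-\gamma}u}{\kappa\ell}=\Big(\frac{2(1+\eps)c}\kappa+o(1)\Big)e^{-\gamma}x.
\]
Hence some $b$ gives $|S|\le\alpha x$, for a fixed $\alpha<e^{-\gamma}/2$.

For every $t$ supplied by Theorem \ref{thm:translate}, each element of $t+\Omega(y)$ is divisible by a prime ideal of norm at most $Z$. Such an element can be prime only if its own norm is at most $Z$. By Lemma \ref{lem:lattice}(iii), this happens for only $O(yZx^n)=X^{o(1)}$ values of $t$.
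\end{proof}

\section{Sieve weights}\label{sec:weights}

Fix $\alpha$ and $\theta$ with $0<e^\gamma\alpha<\theta<1/2$. Let $S\subset\Omega(y)$ have $k\le\alpha x$ elements. Let $\PP$ be the set of prime ideals with $w<N\p\le Z$, from which one ideal may have been deleted. All estimates in this section are uniform in $S$ and in the deleted ideal.

A difference of two elements of $\Omega(y)$ has norm $O(y)$, which is less than $w$. So these elements are incongruent modulo every $\p\in\PP$. For $t\in\OO$ define the \emph{state} $\omega_\p\in S\cup\{*\}$ of $\p$ to be $s$ if $\p\mid t+s$, and to be $*$ if there is no such $s\in S$. Write
\[
\omega=(\omega_\p)_{\p\in\PP},\qquad A_s=\{\p\in\PP:\omega_\p=s\}.
\]
When $t$ is uniform modulo $\prod_{\p\in\PP}\p$, the states are independent, and $\omega_\p=s$ with probability $1/N\p$. A given family $(A_s)_{s\in S}$ of disjoint subsets of $\PP$ therefore has probability
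\begin{equation}\label{law}
C_*\prod_{s\in S}\beta(A_s),\qquad\text{where}\quad\beta_\p=\frac1{N\p-k},\quad C_*=\prod_{\p\in\PP}\Big(1-\frac k{N\p}\Big).
\end{equation}
Put $\Pi=\prod_{\p\in\PP}(1+\beta_\p)$. We have $\sum_{\p\in\PP}|\beta_\p-1/N\p|\ll k/w=o(1)$. It follows that $\sum_{\p\in\PP}\beta_\p\le\ell$ and $\Pi\le x$.

We regard functions of $\omega$ as periodic functions of $t$. For such a function $F$, let $P_sF$ be its value after every state equal to $s$ has been changed to $*$. Then
\begin{equation}\label{Ps}
P_sF=F\ \text{ wherever }A_s=\emptyset,\qquad\text{and}\qquad\|P_sF\|^2\le\Pi\|F\|^2\le x\|F\|^2.
\end{equation}
Indeed, the change multiplies the probability of $\omega_\p=*$ by $1+\beta_\p$ and increases the probability of no other state.

\begin{theorem}\label{thm:weight}
There are real functions $\Psi$, $H$ and $\Phi=\sum_{T\in\mc T}\Psi_T$ of $\omega$, where $\mc T$ is a finite set, with the following properties.
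\begin{enumerate}[label=(\roman*)]
\item $\|\Psi\|^2\ge X^{-o(1)}$, and $\Psi=0$ unless $1\le|A_s|\le\ell^2$ for all $s\in S$.
\item For some constant $c_3=c_3(\alpha,\theta)>0$,
\[
\|\Phi-\Psi\|^2+\sum_{s\in S}\|P_s\Phi\|^2\le e^{-c_3\ell^2}\|\Psi\|^2.
\]
\item For each $T\in\mc T$, the functions $\Psi_T$ and $P_s\Psi_T$ are periodic modulo a product of distinct primes of $\PP$, of norm at most $X^\theta$.
\item $\sum_{T\in\mc T}|\Psi_T|\le H$ and $\sum_{T\in\mc T}|P_s\Psi_T|\le H$. Also $\E H^2\le X^{o(1)}$, and $H\le X^{o(1)}$ at every $t\in\Omega(X)$ with $-t\notin S$.
\end{enumerate}
\end{theorem}

To construct these functions, put
\[
\tau=\frac{\ell^2}x,\qquad\sigma_0=\frac{\ell^4}x,\qquad\sigma_1=\ell^{-4},\qquad\ell_0=\log(\sigma_1/\sigma_0)\sim\ell.
\]
For $A\subset\PP$ define
\[
g(A)=\frac1{\ell_0}\int_{\sigma_0}^{\sigma_1}\prod_{\p\in A}(1-N\p^{-\sigma})\frac{d\sigma}\sigma,\qquad R(A)=(1-g(A))1_{|A|\le\ell^2}.
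\]
Thus $0\le R\le1$ and $R(\emptyset)=0$. We take
\[
\Psi=\prod_{s\in S}R(A_s).
\]
Give each $\p\in\PP$ the \emph{cost} $\nu_\p=\log N\p+\ell^2$, and write $\nu(T)=\sum_{\p\in T}\nu_\p$. Since $\tau\nu_\p=o(1)$ uniformly, we have
\[
\lambda_\p:=e^{\tau\nu_\p}-1=(1+o(1))\tau\nu_\p\le1/4.
\]
Finally, for $T\subset A$ put
\[
\nabla_TR(A)=\sum_{T'\subset T}(-1)^{|T'|}R(A\setminus T'),\qquad
\Delta(A)=\sum_{\emptyset\ne T\subset A}\lambda(T)\big(\nabla_TR(A)\big)^2.
\]
We first estimate the sums attached to a single element of $S$.

\begin{lemma}\label{lem:one}
Uniformly for $\mc U\subset\PP$ with $|\mc U|\le k\ell^2$,
\begin{equation}\label{one-a}
\sum_{A\subset\PP\setminus\mc U}\beta(A)R(A)^2=(1+o(1))\Pi.
\end{equation}
Moreover,
\begin{equation}\label{one-b}
\sum_{A\subset\PP}\beta(A)\Delta(A)\le(e^\gamma+o(1))\tau\Pi.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbf A$ be the random subset of $\PP$ that equals $A$ with probability $\beta(A)/\Pi$, and let $\mathbf E$ denote its expectation. It contains each $\p\in\PP$ independently, with probability $q_\p=\beta_\p/(1+\beta_\p)$. Put $q_\p=0$ for $\p\notin\PP$. By \eqref{logder}, for $\sigma\ge\sigma_0$ we have
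\[
\sum_{N\p>Z}N\p^{-1-\sigma}\ll\frac1{\sigma_0\log Z}=\frac1\ell.
\]
So Lemma \ref{lem:euler} applies to these $q_\p$, uniformly for $\sigma_0\le\sigma\le2\sigma_1$. We also have
\begin{equation}\label{many}
\mathbf E\,2^{|\mathbf A|}1_{|\mathbf A|>\ell^2}\le2^{-\ell^2}\mathbf E\,4^{|\mathbf A|}\le2^{-\ell^2}e^{3\ell}=o(\tau).
\end{equation}

By Lemma \ref{lem:euler},
\[
\mathbf E\,g(\mathbf A)=\frac1{\ell_0}\int_{\sigma_0}^{\sigma_1}\prod_{\p\in\PP}(1-q_\p N\p^{-\sigma})\frac{d\sigma}\sigma\ll\sigma_1=o(1).
\]
The set $\mathbf A$ meets $\mc U$ with probability $O(k\ell^2/w)=o(1)$. Together with \eqref{many}, this proves \eqref{one-a}.

We turn to \eqref{one-b}. Since $|\nabla_TR|\le2^{|T|}$, we have $\Delta(A)\le\prod_{\p\in A}(1+4\lambda_\p)\le2^{|A|}$. By \eqref{many}, the sets with $|A|>\ell^2$ contribute $o(\tau)$ to $\mathbf E\,\Delta(\mathbf A)$. If $|A|\le\ell^2$ and $\emptyset\ne T\subset A$, then
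\[
|\nabla_TR(A)|=\frac1{\ell_0}\int_{\sigma_0}^{\sigma_1}\prod_{\p\in T}N\p^{-\sigma}\prod_{\p\in A\setminus T}(1-N\p^{-\sigma})\frac{d\sigma}\sigma.
\]
Square this, sum over $T$, and drop the restriction on $|A|$ by positivity. We get
\begin{equation}\label{double}
\mathbf E\,\Delta(\mathbf A)\le o(\tau)+\frac1{\ell_0^2}\int_{\sigma_0}^{\sigma_1}\!\!\int_{\sigma_0}^{\sigma_1}\Big(\prod_{\p\in\PP}(a_\p+b_\p)-\prod_{\p\in\PP}a_\p\Big)\frac{d\sigma\,d\sigma'}{\sigma\sigma'},
\end{equation}
where
\[
a_\p=1-q_\p\big(N\p^{-\sigma}+N\p^{-\sigma'}-N\p^{-\sigma-\sigma'}\big),\qquad b_\p=q_\p\lambda_\p N\p^{-\sigma-\sigma'}.
\]
As $\sum q_\p^2=o(1)$, three applications of Lemma \ref{lem:euler} give
\[
\prod_{\p\in\PP}a_\p=(1+o(1))\,e^\gamma\ell\,\frac{\sigma\sigma'}{\sigma+\sigma'}.
\]
By \eqref{logder} and the inequality $\sigma+\sigma'\le2\ell^{-4}$,
\[
\sum_{\p\in\PP}\frac{b_\p}{a_\p}\le(1+o(1))\tau\Big(\frac1{\sigma+\sigma'}+O(\ell^3)\Big)=(1+o(1))\frac\tau{\sigma+\sigma'}.
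\]
The right side is $O(\ell^{-2})$, so it also bounds $\prod(1+b_\p/a_\p)-1$. The second term in \eqref{double} is therefore at most
\[
(1+o(1))\frac{e^\gamma\ell\tau}{\ell_0^2}\int_{\sigma_0}^{\sigma_1}\!\!\int_0^\infty\frac{d\sigma'\,d\sigma}{(\sigma+\sigma')^2}=(1+o(1))\frac{e^\gamma\ell\tau}{\ell_0}=(e^\gamma+o(1))\tau.\qedhere
\]
\end{proof}

Let $E_\p$ be the operator that averages over the state of $\p$. Put $D_\p=1-E_\p$ and $D_T=\prod_{\p\in T}D_\p$. These are commuting orthogonal projections. The functions
\[
\Psi_T=D_T\prod_{\p\in\PP\setminus T}E_\p\,\Psi\qquad(T\subset\PP)
\]
are orthogonal and have sum $\Psi$, and $\Psi_T$ depends only on the states of the primes in $T$. This is the Efron--Stein decomposition \cite{ES}. The next lemma shows that almost all of its mass lies on sets $T$ of cost at most $\theta x$.

\begin{lemma}\label{lem:moment}
We have $\|\Psi\|^2\ge X^{-o(1)}$ and
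\[
\sum_{T\subset\PP}e^{\tau\nu(T)}\|\Psi_T\|^2\le\exp\big((e^\gamma+o(1))\tau k\big)\|\Psi\|^2.
\]
\end{lemma}

\begin{proof}
For $0\le j\le k$ let
\[
Y_j=\sum_{\substack{A_1,\dots,A_j\subset\PP\\\text{pairwise disjoint}}}\ \prod_{i=1}^j\beta(A_i)R(A_i)^2.
\]
In a nonzero term the union of the $A_i$ has at most $k\ell^2$ elements. So \eqref{one-a} gives
\begin{equation}\label{Y}
Y_{j+1}\ge(1-o(1))\Pi Y_j\qquad(0\le j<k),
\end{equation}
uniformly in $j$. Bernoulli's inequality gives $(1+\beta_\p)^k\ge(1-k/N\p)^{-1}$, and hence $C_*\Pi^k\ge1$. By \eqref{law},
\[
\|\Psi\|^2=C_*Y_k\ge(1-o(1))^k=X^{-o(1)}.
\]

Next, $e^{\tau\nu(T')}=\sum_{T\subset T'}\lambda(T)$ and $\|D_T\Psi\|^2=\sum_{T'\supset T}\|\Psi_{T'}\|^2$. Therefore
\begin{equation}\label{swap}
\sum_Te^{\tau\nu(T)}\|\Psi_T\|^2=\sum_T\lambda(T)\|D_T\Psi\|^2.
\end{equation}
Let $V_\p$ be the operator that sets the state of $\p$ to $*$. Then $D_\p V_\p=0$, and operators belonging to different primes commute. It follows that $D_T\Psi=D_T\prod_{\p\in T}(1-V_\p)\Psi$, and so
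\[
\|D_T\Psi\|\le\Big\|\prod_{\p\in T}(1-V_\p)\Psi\Big\|.
\]
The function on the right vanishes unless $T\subset\bigcup_sA_s$, and then it equals $\prod_s\nabla_{T\cap A_s}R(A_s)$. Since the $A_s$ are disjoint, the sum over $T$ factors, and \eqref{swap} is at most
\[
\E\prod_{s\in S}\big(R(A_s)^2+\Delta(A_s)\big).
\]
Expand this product and use \eqref{law}. For the sets that carry a factor $\Delta$, discard all disjointness conditions. By \eqref{one-b} and \eqref{Y}, the result is at most
\[
C_*\sum_{j=0}^k\binom kj\big((e^\gamma+o(1))\tau\Pi\big)^jY_{k-j}\le C_*Y_k\big(1+(e^\gamma+o(1))\tau\big)^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
Let $\mc T=\{T\subset\PP:\nu(T)\le\theta x\}$. Part (i) follows from Lemma \ref{lem:moment} and the definition of $R$. Part (iii) holds because $\prod_{\p\in T}N\p\le e^{\nu(T)}$.

Since $\tau x=\ell^2$, orthogonality and Lemma \ref{lem:moment} give
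\[
\|\Phi-\Psi\|^2\le\exp\big(-(\theta-e^\gamma\alpha-o(1))\ell^2\big)\|\Psi\|^2.
\]
We have $P_s\Psi=0$, because $R(\emptyset)=0$. Thus $\|P_s\Phi\|^2\le x\|\Phi-\Psi\|^2$ by \eqref{Ps}, and (ii) follows.

For (iv), put $\eta_\p=2k/N\p$ if $\omega_\p=*$, and $\eta_\p=2$ otherwise. The value of $D_\p F$ at $\omega$ is a linear combination of values of $F$, with coefficients whose absolute values have sum at most $\eta_\p$. As $|\Psi|\le1$, this gives $|\Psi_T|\le\prod_{\p\in T}\eta_\p$. The same bound holds for $|P_s\Psi_T|$, since changing a state to $*$ does not increase $\eta_\p$. Every $T\in\mc T$ has at most $r=\lfloor x/\ell^2\rfloor$ elements, so we may take
\[
H=\sum_{|T|\le r}\ \prod_{\p\in T}\eta_\p.
\]
We have $\E\eta_\p\le4k/N\p$ and $\E\eta_\p^2\le8k/N\p$. Grouping the terms of $H^2$ by the union of the two sets gives
\[
\E H^2\le\sum_{|T|\le2r}\ \prod_{\p\in T}\frac{16k}{N\p}\le(1+16k\ell)^{2r}=X^{o(1)}.
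\]
If $t\in\Omega(X)$ and $-t\notin S$, then each $t+s$ has $O(x)$ prime ideal factors. In that case $\sum_\p\eta_\p\ll x^2$, and $H\le(1+\sum_\p\eta_\p)^r=X^{o(1)}$.
\end{proof}

\section{Applying the sieve weight}\label{sec:apply}

\begin{proof}[Proof of Theorem \ref{thm:translate}]
Fix $\theta$ with $e^\gamma\alpha<\theta<1/2$, and take the functions of Theorem \ref{thm:weight}. Let $\mc A$ be the set of $t\in\Omega(X)\setminus\Omega(X/2)$ with $t\equiv b\pmod{\mf Q}$. Expand $\Phi^2$ as a sum of products $\Psi_T\Psi_{T'}$. After multiplication by $1_{t\equiv b\,(\mathrm{mod}\,\mf Q)}$, each product is periodic modulo an ideal of norm at most $X^{2\theta+o(1)}$. No prime of $\PP$ divides $\mf Q$, so \eqref{periodic} and Theorem \ref{thm:weight}(iv) give
\[
\sum_{t\in\mc A}\Phi^2=\frac X{2N\mf Q}\|\Phi\|^2+O\big(X^{1-(1-2\theta)/n+o(1)}\big).
\]
The same formula holds with $P_s\Phi$ in place of $\Phi$. By parts (i) and (ii) of Theorem \ref{thm:weight},
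\[
\sum_{t\in\mc A}\Big(\Phi^2-\sum_{s\in S}(P_s\Phi)^2\Big)=(1+o(1))\frac X{2N\mf Q}\|\Psi\|^2\ge X^{1-o(1)}.
\]
Each summand is at most $H^2\le X^{o(1)}$. By \eqref{Ps}, a summand can be positive only if every $A_s$ is nonempty. Hence there are $X^{1-o(1)}$ elements $t\in\mc A$ for which each $t+s$ has a prime factor in $\PP$.
\end{proof}

This completes the proofs of Theorems \ref{thm:disc} and \ref{thm:main}.

\section{Isolated primes}\label{sec:chain}

Now let $K$ be $\Q$ or imaginary quadratic, and define $\Omega(V)$ using the absolute value. Take $\delta$ and $\mf B$ from Lemma \ref{lem:primes}, and put $\theta=\delta/5$. In this section we omit $\mf B$ from $\mf Q$ and from $\PP$, and we define $z$ with $\eps=1$.

Fix an integer $J\ge2$, to be chosen in terms of $m$. Let $\rho_0$ be the radius of $\Omega(y)$. By Theorem \ref{thm:landau} there are primes $h_1,\dots,h_J\in\OO$ with
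\begin{equation}\label{spacing}
\frac{(2j-1)\rho_0}{4J}<|h_j|<\frac{2j\rho_0}{4J}\qquad(1\le j\le J).
\end{equation}
Their norms exceed $v$.

\begin{lemma}\label{lem:rankin2}
There is $b\in\OO$ such that every $b+h_j$ is coprime to $\mf Q$, and such that
\[
S=\{s\in\Omega(y)\setminus\{h_1,\dots,h_J\}:b+s\text{ is coprime to }\mf Q\}
\]
has at most $C_1cx$ elements, where $C_1$ depends only on $K$.
\end{lemma}

\begin{proof}
Take $b\equiv0\pmod\p$ for those $\p\mid\mf Q$ with $N\p\le\ell^3$ or $N\p>z$. An element $s\in\Omega(y)$ divisible by none of these primes is of one of three kinds. It may be smooth. It may be divisible by $\mf B$, with $N\mf B>z$. Otherwise it has a prime factor $\p$ of norm greater than $v$, and then $(s)=\mf B^i\p$ for some $i\ge0$, since $C_0y/v<\ell^3$. By Lemma \ref{lem:smooth}, Lemma \ref{lem:lattice}(ii) and Theorem \ref{thm:landau}, there are $O(y/\ell)$ such elements in all.

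Modulo each remaining $\p\mid\mf Q$, choose $b$ independently and uniformly from the classes other than $-h_1,\dots,-h_J$. Suppose that $s$ is not one of the $h_j$. Then $\p\mid b+s$ with probability at least $1/N\p$, unless $\p$ divides $\prod_j(s-h_j)$. The latter happens for $O(J\ell)$ primes, and their reciprocal norms have sum $o(1)$. Thus $s$ survives with probability $O(\log\ell/\log z)$. The expected size of $S$ is
\[
\ll\frac y\ell\cdot\frac{(\log_2x)^2}{\ell\log_3x}=cx.\qedhere
\]
\end{proof}

Fix $c=c(K)>0$ so small that $e^\gamma C_1c<\theta$, and apply Theorem \ref{thm:weight} to this set $S$. We shall multiply $\Phi$ by a Maynard weight for the points $t+h_j$.

Let $f$ be a smooth, compactly supported real function on $\R^J$ which vanishes at the points of $[0,\infty)^J$ with $\sum_j t_j\ge1$. Put
\[
I=\int_{[0,\infty)^J}(\partial_1\cdots\partial_Jf)^2,\qquad
I_j=\int_{[0,\infty)^{J-1}}\Big(\prod_{i\ne j}\partial_i\,f\Big)^2\Big|_{t_j=0}.
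\]
By \cite[Proposition 4.3]{MayS}, we can choose $J$ and $f$ so that $I>0$ and $\sum_jI_j/I$ is as large as we please. (Approximate Maynard's function in $L^2$ by a smooth function supported inside the simplex, and integrate once in each variable.)

Let $\mf P$ be the product of the primes $\p\ne\mf B$ with $w<N\p\le X^\theta$, and define
\[
\Theta(t)=\sum_{\substack{\mf d_j\mid(t+h_j,\mf P)\\1\le j\le J}}\mu(\mf d_1)\cdots\mu(\mf d_J)\,f\Big(\frac{\log N\mf d_1}{\theta x},\dots,\frac{\log N\mf d_J}{\theta x}\Big).
\]
Let $\mc E_j$ be the event that $t+h_j$ is coprime to $\mf P$, and write $\varrho=e^\gamma\ell/(\theta x)$.

\begin{lemma}\label{lem:maynard}
We have
\begin{gather*}
\E\,\Phi^2\Theta^2=(I+o(1))\varrho^J\|\Psi\|^2,\qquad
\E(\Phi^2\Theta^2\mid\mc E_j)=(I_j+o(1))\varrho^{J-1}\|\Psi\|^2,\\
\sum_{s\in S}\E\,(P_s\Phi)^2\Theta^2=o(\varrho^J\|\Psi\|^2).
\end{gather*}
\end{lemma}

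\begin{proof}
Condition on $\omega$. The residues of $t$ modulo the primes $\p\mid\mf P$ remain independent. For each such $\p$, the $J$ events $\p\mid t+h_j$ are disjoint and have a common probability $q_\p$. This probability is $0$ for $\p\in\bigcup_sA_s$, is $\beta_\p$ for the other $\p\in\PP$, and is $1/N\p$ otherwise. Extend the definition by putting $q_\p=1/N\p$ for $N\p>X^\theta$ and $q_{\mf B}=0$. We always have $q_\p\le2/N\p$. If $\Psi(\omega)\ne0$, then Theorem \ref{thm:weight}(i) gives
\begin{equation}\label{close}
\sum_{N\p>w}|q_\p-1/N\p|\ll\frac{1+k\ell^2}w=o(1).
\end{equation}

We now follow the Fourier calculation of \cite[Lemma 4.1]{Po}. Write
\[
f(t_1,\dots,t_J)=\int_{\R^J}\hat f(\xi)\prod_je^{-(1+i\xi_j)t_j}\,d\xi,
\]
where $\hat f$ is a Schwartz function. Put $\varsigma_j=(1+i\xi_j)/(\theta x)$, and define $\varsigma_j'$ from $\xi'$ in the same way. By the support of $f$, primes of norm greater than $X^\theta$ may be admitted when $\E(\Theta^2\mid\omega)$ is expanded. Hence
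\[
\E(\Theta^2\mid\omega)=\iint\hat f(\xi)\hat f(\xi')\prod_{N\p>w}\Big(1-q_\p\sum_{j=1}^J\big(N\p^{-\varsigma_j}+N\p^{-\varsigma_j'}-N\p^{-\varsigma_j-\varsigma_j'}\big)\Big)d\xi\,d\xi'.
\]
The product is $O(x^{6J})$, so
\begin{equation}\label{crude}
\E(\Theta^2\mid\omega)\ll x^{6J}\qquad\text{for every }\omega.
\end{equation}

Suppose that $\Psi(\omega)\ne0$. Restricting all frequencies to $[-\sqrt x,\sqrt x]$ causes an error $O_A(x^{-A})$ for every $A$. In that range, \eqref{close} and Lemma \ref{lem:euler} show that the product equals
\[
(1+o(1))\varrho^J\prod_{j=1}^J\frac{(1+i\xi_j)(1+i\xi_j')}{2+i\xi_j+i\xi_j'}.
\]
The integral of the last product over $j$ against $\hat f(\xi)\hat f(\xi')$ is $I$. To see this, differentiate the formula for $f$ once in each variable, square, and integrate over $[0,\infty)^J$. Thus $\E(\Theta^2\mid\omega)=(I+o(1))\varrho^J$.

Conditioning also on $\mc E_j$ forces $\mf d_j=(1)$. For the other indices it replaces $q_\p$ by $q_\p/(1-q_\p)$ when $\p\mid\mf P$, which preserves \eqref{close}. The same calculation, applied to $f|_{t_j=0}$, gives $\E(\Theta^2\mid\omega,\mc E_j)=(I_j+o(1))\varrho^{J-1}$. Moreover, \eqref{close} implies that $\PR(\mc E_j\mid\omega)=(1+o(1))\PR(\mc E_j)$.

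These estimates are uniform on the support of $\Psi$, so they prove the first two assertions with $\Psi$ in place of $\Phi$. By \eqref{crude} and Theorem \ref{thm:weight}(ii),
\[
\E(\Phi-\Psi)^2\Theta^2+\sum_{s\in S}\E(P_s\Phi)^2\Theta^2\ll x^{6J}e^{-c_3\ell^2}\|\Psi\|^2.
\]
The factor $x^{6J}e^{-c_3\ell^2}$ is smaller than any fixed power of $1/x$. This proves the third assertion. Since $\PR(\mc E_j)\gg1/x$, the triangle inequality in $L^2$ also allows us to replace $\Psi$ by $\Phi$ in the first two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Let $\mc A'$ be the set of $t\equiv b\pmod{\mf Q}$ with $X/4\le N(t)<X$, and put
\[
W=\Phi^2\Theta^2,\qquad\Sigma=\frac X{N\mf Q}\varrho^J\|\Psi\|^2\ge X^{1-o(1)}.
\]
Both $W$ and $(P_s\Phi)^2\Theta^2$ expand into functions periodic modulo divisors of $\mf P$ of norm at most $X^{4\theta}$. The sum defining $\Theta$ involves $X^{\theta+o(1)}$ tuples of ideals. So by Theorem \ref{thm:weight}(iv), the mean absolute values of the terms in each expansion have sum at most $X^{2\theta+o(1)}$. As $n\le2$ and $\theta\le1/50$, the total error in applying \eqref{periodic} is $O(X^{2/3})$. Lemma \ref{lem:maynard} now gives
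\[
\sum_{t\in\mc A'}W\le C_2(I+o(1))\Sigma,\qquad\sum_{t\in\mc A'}\sum_{s\in S}(P_s\Phi)^2\Theta^2=o(\Sigma),
\]
where $C_2$ depends only on $K$.

Next apply Lemma \ref{lem:primes} with $\mf M=\mf Q\mf P$ and $F(a)=1_{a\equiv b+h_j\,(\mathrm{mod}\,\mf Q)}W(a-h_j)$. The periods have norm at most $X^{4\theta+o(1)}\le X^\delta$. Because $b+h_j$ is coprime to $\mf Q$,
\[
\overline F=\frac{\E(W\mid\mc E_j)}{|(\OO/\mf Q)^\times|}\gg\frac\ell{N\mf Q}\,\E(W\mid\mc E_j).
\]
Since $\ell/x=\theta e^{-\gamma}\varrho$, Lemma \ref{lem:maynard} yields
\[
\sum_{t\in\mc A'}W(t)1_{t+h_j\text{ prime}}\ge c_4(I_j+o(1))\Sigma,
\]
where $c_4>0$ depends only on $K$.

Choose $J$ and $f$ so that $c_4\sum_jI_j>mC_2I$. Then
\[
\sum_{t\in\mc A'}\Big(W(t)\big(\#\{j:t+h_j\text{ prime}\}-m\big)-J\sum_{s\in S}(P_s\Phi)^2\Theta^2\Big)>0.
\]
Let $t_0$ give a positive summand. Then at least $m$ of the elements $t_0+h_j$ are prime. Also every $A_s$ is nonempty, since otherwise $P_s\Phi=\Phi$ for some $s$ and the summand is at most $-mW(t_0)$.

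Every element of $t_0+\Omega(y)$ other than the $t_0+h_j$ is therefore divisible by a prime ideal of norm at most $Z$. Its own norm is $\gg X$, so it is not prime. By \eqref{spacing}, the open disc of radius $\rho_0/(4J)$ about $t_0+h_j$ lies inside the disc of radius $\rho_0$ about $t_0$, and it contains no $t_0+h_i$ with $i\ne j$. Since $\rho_0^n$ is a constant multiple of $\LL(X)$, the theorem follows with $c'=\rho_0^n/\LL(X)$ and $c''=c'/(4J)^n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ES} B. Efron and C. Stein, \emph{The jackknife estimate of variance}, Ann. Statist. 9 (1981), 586--596.

\bibitem{FGKMT} K. Ford, B. Green, S. Konyagin, J. Maynard and T. Tao, \emph{Long gaps between primes}, J. Amer. Math. Soc. 31 (2018), 65--105.

\bibitem{FGKT} K. Ford, B. Green, S. Konyagin and T. Tao, \emph{Large gaps between consecutive prime numbers}, Ann. of Math. 183 (2016), 935--974.

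\bibitem{FMT} K. Ford, J. Maynard and T. Tao, \emph{Chains of large gaps between primes}, in Irregularities in the Distribution of Prime Numbers, Springer, 2018, 1--21.

\bibitem{Fr} T. Freiberg, \emph{A tyro's approach to the tilted sieve: beyond the Erd\H{o}s--Rankin bound}, arXiv:2609.28253.

\bibitem{Ga} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. 11 (1970), 329--339.

\bibitem{HR} J. Hoffstein and D. Ramakrishnan, \emph{Siegel zeros and cusp forms}, Internat. Math. Res. Notices (1995), 279--308.

\bibitem{Kh} T. Khale, \emph{Prime-free discs in imaginary quadratic fields}, arXiv:2510.14006.

\bibitem{LMO} J. C. Lagarias, H. L. Montgomery and A. M. Odlyzko, \emph{A bound for the least prime ideal in the Chebotarev density theorem}, Invent. Math. 54 (1979), 271--296.

\bibitem{Mai} H. Maier, \emph{Chains of large gaps between consecutive primes}, Adv. Math. 39 (1981), 257--269.

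\bibitem{MayS} J. Maynard, \emph{Small gaps between primes}, Ann. of Math. 181 (2015), 383--413.

\bibitem{MayL} J. Maynard, \emph{Large gaps between primes}, Ann. of Math. 183 (2016), 915--933.

\bibitem{Na} W. Narkiewicz, \emph{Elementary and Analytic Theory of Algebraic Numbers}, 3rd ed., Springer, 2004.

\bibitem{OAI} OpenAI, \emph{Improved long gaps between primes}, preprint, 2026, \url{https://github.com/openai/LongGapsBetweenPrimes}.

\bibitem{Po} D. H. J. Polymath, \emph{Variants of the Selberg sieve, and bounded intervals containing many primes}, Res. Math. Sci. 1 (2014), Art. 12.

\bibitem{Rad} A. Radomskii, \emph{Additive complements to the primes and large gaps between Romanoff numbers}, arXiv:2610.14127.

\bibitem{Ra} R. A. Rankin, \emph{The difference between consecutive prime numbers}, J. London Math. Soc. 13 (1938), 242--247.

\bibitem{Ro} M. Rosen, \emph{A generalization of Mertens' theorem}, J. Ramanujan Math. Soc. 14 (1999), 1--19.

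\bibitem{Sh} L. M. Shatunov, \emph{On a lower bound for the least prime in an arithmetic progression}, arXiv:2612.17770.

\bibitem{TZ} J. Thorner and A. Zaman, \emph{An unconditional $\mathrm{GL}_n$ large sieve}, Adv. Math. 378 (2021), 107529.

\bibitem{We} A. Weiss, \emph{The least prime ideal}, J. Reine Angew. Math. 338 (1983), 56--94.

\end{thebibliography}

\end{document}
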